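\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\lcm}{lcm}

\title[Limit sets and periods in hyperspace]{Limit sets, sharp bounds on periods and equicontinuity in the hyperspace of continua of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a continuous selfmap of a topological graph $G$ and let $\tilde f$ be the induced map on subcontinua. We determine all $\omega$-limit sets and the Birkhoff center of $\tilde f$, and prove that $\tilde f$ is almost equicontinuous. If $G$ has $m$ edges, a continuum containing a fixed point converges to a cycle whose period divides $\lcm\{1,\dots,2m\}$, and this constant is optimal. The largest such period on $G$ is $\exp((1+o(1))\sqrt{e\log e})$, where $e$ is the number of endpoints plus twice the first Betti number. For trees we find the exact set of periods. These results answer a question of Jeli\'c and Oprocha. The classification of limit sets fails on every Peano continuum which is not a graph.
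\end{abstract}

\maketitle

\section{Introduction}

A continuous selfmap $f$ of a compact metric space $X$ moves sets as well as points. In particular, it induces a map $\tilde f$ on the hyperspace $\C(X)$ of subcontinua of $X$. The comparison of a map with its induced maps goes back to Bauer and Sigmund~\cite{BS}. Already on dendrites $\tilde f$ can be far more complicated than $f$ (see~\cite{AN,AIM}), while on simpler spaces the two are closely tied. Fedorenko~\cite{Fed} showed that, for an interval map, a subinterval containing a point of period $t$ converges to a cycle of intervals whose period divides $2t$. Matviichuk~\cite{Mat} proved that every subcontinuum of a tree is asymptotically periodic or asymptotically degenerate, and remarked that his method gives no good estimate of the period.

The strongest results for graphs are due to Jeli\'c and Oprocha. In~\cite{JO1} they described the recurrent continua. In~\cite[Theorem~1.1]{JO2} they proved that a subcontinuum of a graph is asymptotically periodic, or wandering, or eventually mapped into a cycle of graphs carrying a circumferential set. That theorem gives no information on the period in the first case and does not identify the limit set in the last. Our main theorem supplies both.

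For a graph $G$ let $\beta(G)$ be its first Betti number and $\kappa(G)$ the number of its edges which lie on simple closed curves. Put
\[
e(G)=|\End(G)|+2\beta(G),\qquad \nu(G)=|\End(G)|+2\kappa(G).
\]
We call a cycle of graphs of period $r$ a \emph{rotation cycle} if each of its components $C$ has a \emph{projection}, that is, a continuous surjection $\phi\colon C\to\mathbb S^1=\mathbb R/\mathbb Z$ with connected fibers such that $\phi\circ f^r=\phi+\alpha$ for an irrational $\alpha$. For $0<\ell<1$ let
\[
\mathcal M_\ell(\phi)=\bigl\{\overline{\phi^{-1}(I)}\colon I\subset\mathbb S^1\text{ is a half-open arc of length }\ell\bigr\}.
\]

\begin{theorem}\label{thm:main}
Let $f$ be a continuous selfmap of a graph $G$. Every $A\in\C(G)$ satisfies at least one of the following.
\begin{enumerate}[(i)]
\item $A$ is asymptotically periodic.
\item $A$ is wandering, and $\omega_{\tilde f}(A)=\{\{y\}\colon y\in\omega_f(x)\}$ for each $x\in A$.
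\item Some image of $A$ lies in a component of a rotation cycle, with period $r$ and projection $\phi$, and $\omega_{\tilde f}(A)=\bigcup_{i<r}\tilde f^i(\mathcal M_\ell(\phi))$ for some $0<\ell<1$. This is an infinite minimal set.
\end{enumerate}
Moreover, if $\omega_f(x)$ is a periodic orbit of period $t$ for some $x\in A$, then (i) holds, the number $|\omega_{\tilde f}(A)|$ divides $t\cdot\lcm\{1,\dots,\nu(G)\}$, and
\[
|\omega_{\tilde f}(A)|\le t\cdot\exp\Bigl((1+o(1))\sqrt{e(G)\log e(G)}\Bigr).
\]
\end{theorem}

Here and below $o(1)$ tends to $0$ as $e(G)\to\infty$, uniformly over all graphs and maps. Our proof does not use the trichotomy of~\cite{JO2}, and it includes a short new proof of it.

Both estimates of the period are sharp. Let $\Pi(G)$ be the set of periods of periodic continua containing a fixed point of $f$, as $f$ runs over all continuous selfmaps of $G$. Let $Q(n)$ be the set of periods of periodic points of maps $g\colon V\to V$, where $V\subset\mathbb R^n$ is a finite set closed under the coordinatewise maximum $\vee$ and $g(u\vee v)=g(u)\vee g(v)$. This set comes from nonlinear Perron--Frobenius theory. Nussbaum, Scheutzow and Verduyn Lunel~\cite{NS,NSV} described it arithmetically by \emph{admissible arrays} (they work with minima), and it is tabulated in~\cite{NSV} for $n\le50$.

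\begin{theorem}\label{thm:periods}
Let $G$ be a graph.
\begin{enumerate}[(a)]
\item Every element of $\Pi(G)$ divides $\lcm\{1,\dots,\nu(G)\}$.
\item $\log\max\Pi(G)=(1+o(1))\sqrt{e(G)\log e(G)}$.
\item $Q(e(G))\subset\Pi(G)$, with equality when $G$ is a tree.
\end{enumerate}
\end{theorem}

For trees, (a) is~\cite[Theorem~4.2]{JO2}. It bounds the period by $\exp((1+o(1))e(G))$, so (b) and (c) improve on it even there. By (c), the constant in (a) is the least common multiple of $\Pi(G)$ whenever $\nu(G)=e(G)$, that is, for trees with any number of loops attached. Bouquets of circles show that $\lcm\{1,\dots,2m\}$ is the best constant for graphs with $m$ edges. Perhaps unexpectedly, $\nu(G)$ cannot be replaced by $e(G)$ in (a); see Example~\ref{ex:27}. The rate in (b) is that of Landau's function~\cite{Lan}, and it was established for $\max Q(n)$ in~\cite{NV}.

Jeli\'c and Oprocha also described the Birkhoff center of $\tilde f$ and proved its almost equicontinuity, in both cases for trees. They asked whether these two results and the bound on periods extend to graphs~\cite[Question~1.3]{JO2}. Theorem~\ref{thm:periods}, Theorem~\ref{thm:center} and the next theorem answer the three parts of this question.

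\begin{theorem}\label{thm:equi}
For every continuous selfmap $f$ of a graph $G$, the system $(\C(G),\tilde f)$ is almost equicontinuous.
\end{theorem}

Finally, among locally connected continua, graphs are the whole range of validity of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:peano}
Let $X$ be a nondegenerate Peano continuum which is not a graph. Then there are a continuous $f\colon X\to X$ and a continuum $A$ containing a fixed point such that $\tilde f$ on $\omega_{\tilde f}(A)$ is conjugate to the full shift on $\{0,1\}^{\mathbb Z}$.
\end{theorem}

We do not determine $\Pi(G)$ exactly for graphs other than trees, and the following remains open.

\begin{question}
Is $\Pi(G)\subset Q(\nu(G))$ for every graph $G$?
\end{question}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, taking the estimates of the period from Section~\ref{sec:periods}, which is independent of it and contains the proof of Theorem~\ref{thm:periods}. The center, almost equicontinuity and Peano continua are treated in Sections~\ref{sec:center}, \ref{sec:equi} and~\ref{sec:peano}.

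\section{Preliminaries}\label{sec:prelim}

\subsection{Topological graphs}
A \emph{graph} is a continuum homeomorphic to a one-dimensional finite simplicial complex. Its \emph{vertices} are its endpoints and branching points, which form the sets $\End(G)$ and $\Br(G)$. On a circle we declare one arbitrary point to be a vertex. The \emph{edges} are the closures of the components of the complement of the vertices, and $m=m(G)$ is their number. We use the path metric $d$ in which edges have length one. Writing $\val$ for the valence and computing the Euler characteristic, we get
\begin{equation}\label{eq:e}
e(G)=2+\sum_{v\in\Br(G)}(\val(v)-2),\qquad 2\le e(G)\le\nu(G)\le 2m\le 4e(G).
\end{equation}
Spheres in $G$ are finite, and so are the boundaries of connected sets. For each $\epsilon>0$ some finite set meets all connected sets of diameter at least $\epsilon$. In particular, the diameters of pairwise disjoint continua tend to zero. Collapsing a proper subcontinuum of $G$ to a point gives a graph with at most $m$ edges.

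\subsection{Dynamical systems and hyperspaces}
The space $\C(G)$ carries the Hausdorff metric $d_H$, and $\tilde f(A)=f(A)$. For any map $f$ we write $\Per(f)$ and $\Rec(f)$ for the sets of periodic and recurrent points, $\omega_f(x)$ for the $\omega$-limit set of $x$, and $\C(f)=\overline{\Rec(f)}$ for the \emph{Birkhoff center}. Periods are always least periods. A point is \emph{asymptotically periodic} if its $\omega$-limit set is a periodic orbit. This property is not affected by passing to an image of the point or to an iterate of the map. A continuum is \emph{wandering} if its images are pairwise disjoint. A system is \emph{almost equicontinuous} if the $G_\delta$ set of points at which the family of iterates is equicontinuous is dense.

We say that sets \emph{converge pointwise} if their indicator functions do.

\begin{lemma}\label{lem:pointwise}
Let nonempty connected sets $B_k\subset G$ converge pointwise to $P$. If $P\ne\emptyset$ then $\overline{B_k}\to\overline P$ in $\C(G)$. If $P=\emptyset$ then $\diam B_k\to0$.
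\end{lemma}

\begin{proof}
A finite set disjoint from $P$ meets only finitely many $B_k$. This gives the second assertion. Let $P\ne\emptyset$. Clearly $\overline P$ lies in the topological lower limit of $(B_k)$. If a point $x\notin\overline P$ were in the upper limit, then the finite sphere of radius $d(x,P)/2$ about $x$ would meet infinitely many $B_k$.
\end{proof}

\subsection{Minimal sets in graph maps}
A \emph{cycle of graphs of period $r$} is a union of pairwise disjoint nondegenerate continua $C,f(C),\dots,f^{r-1}(C)$ with $f^r(C)=C$. A \emph{generating sequence} is a decreasing sequence of cycles of graphs whose periods tend to infinity. By Blokh's theory~\cite{Blo} (see also~\cite[Section~2]{JO2}), an infinite minimal set is solenoidal, or lies in a basic set, or is circumferential. We need only the following consequence.

\begin{theorem}[Blokh]\label{thm:blokh}
An infinite minimal set of a graph map $f$ is contained in $\overline{\Per(f)}$ or in a rotation cycle.
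\end{theorem}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

The statement of the first lemma is contained in~\cite{JO2}, and for trees in~\cite{Mat}. Both papers use arcs which cover themselves to lengthen an orbit segment. We also use the opposite inclusion, to shorten the segment, and this removes the need for any analysis of limit sets of points.

\begin{lemma}\label{lem:pump}
A continuum $A\subset G$ containing a periodic point is asymptotically periodic.
\end{lemma}

\begin{proof}
We may assume that $A$ contains a fixed point $z$. Arcs starting at $z$ which enter the same oriented edges in the same order are nested. So the possibly degenerate arcs starting at $z$ form finitely many chains under inclusion, say $w$. Put $N=w!$. We claim that
\begin{equation}\label{eq:pump}
n\ge w^2N,\quad x\in f^n(A)\setminus f^{n-N}(A)\quad\Longrightarrow\quad x\in f^{n+kN}(A)\text{ for all }k\ge0.
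\end{equation}
Write $x=f^n(y)$ with $y\in A$. Choose arcs $I_i$ from $z$ to $f^i(y)$, $0\le i\le n$, such that $I_0\subset A$ and $I_{i+1}\subset f(I_i)$. If $I_i\subset I_j$ for some $i,j$ with $0<j-i\le w$, then $I_i\subset f^{j-i}(I_i)$. Hence $I_i\subset f^{kN}(I_i)$ and $x\in f^{n-i}(I_i)\subset f^{n+kN}(A)$, as claimed.

Otherwise each of the $wN$ blocks $\{sw,\dots,(s+1)w\}$, $0\le s<wN$, contains indices $i<j$ with $I_j\subset I_i$. Some difference $\delta=j-i$ occurs in at least $N$ blocks. In $N/\delta$ of these blocks delete the terms $I_i,\dots,I_{j-1}$. The first remaining arc still lies in $A$, and each later one lies in the image of its predecessor. We have deleted $N$ terms, so $x\in f^{n-N}(A)$, a contradiction.

By~\eqref{eq:pump} the sets $f^{kN}(A)$ converge pointwise, to a set containing $z$. Lemma~\ref{lem:pointwise} completes the proof.
\end{proof}

\begin{lemma}\label{lem:rot}
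Let $C$ be a component of a rotation cycle of period $r$, with projection $\phi$ and angle $\alpha$. Put $F=f^r|_C$. Let $A\subset C$ be a continuum and let $\ell$ be the length of $\phi(A)$. Then
\begin{equation}\label{eq:rot}
d_H\bigl(F^n(A),\phi^{-1}(\phi(A)+n\alpha)\bigr)\to0.
\end{equation}
If $\ell=0$ then $A$ is wandering, and if $\ell=1$ then $F^n(A)\to C$. If $0<\ell<1$ then $\omega_{\tilde F}(A)=\mathcal M_\ell(\phi)$, and this set is minimal.
\end{lemma}

\begin{proof}
Since $F$ is onto, $F^n(\phi^{-1}(s))=\phi^{-1}(s+n\alpha)$. These fibers are pairwise disjoint, so their diameters tend to zero. A fiber which meets $A$ without lying in $A$ contains a point of the finite set $\partial A$. Thus $\phi^{-1}(\phi(A))$ is the union of $A$ and finitely many fibers meeting $A$, which gives~\eqref{eq:rot}. The cases $\ell=0$ and $\ell=1$ are now clear.

Let $0<\ell<1$ and $\phi(A)=[a,a+\ell]$. Preimages of connected sets under $\phi$ are connected. If $s_k$ strictly decreases to $s$, then $\phi^{-1}([s_k,s_k+\ell])\to\overline{\phi^{-1}((s,s+\ell])}$ by Lemma~\ref{lem:pointwise}. If $s_k$ strictly increases to $s$, the limit is $\overline{\phi^{-1}([s,s+\ell))}$. The points $a+n\alpha$ are distinct and dense, so $\omega_{\tilde F}(A)=\mathcal M_\ell(\phi)$. The same applies to each element of $\mathcal M_\ell(\phi)$ in place of $A$, which proves minimality.
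\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $A$ is wandering then $\diam f^n(A)\to0$ and (ii) holds. If an image of $A$ contains a periodic point then (i) holds by Lemma~\ref{lem:pump}. Assume neither. Then $U=\bigcup_nf^n(A)$ is invariant, contains no periodic point and has finitely many components, so $\partial U$ is finite. Fix $y\in A$ and a minimal set $M\subset\omega_f(y)\subset\overline U$.

Suppose that $M$ is infinite. Then it meets $\Int U$, so by Theorem~\ref{thm:blokh} it lies in a rotation cycle $K$. It also meets $\Int K$, so after replacing $A$ by an image we have $A\cap K\neq\emptyset$. We now argue as in~\cite{Mat} for the basin of a fixed point. Every orbit in $K$ is infinite and therefore meets $\Int K$. Hence $V=\bigcup_nf^{-n}(K)=\bigcup_nf^{-n}(\Int K)$ is open. Let $V_0$ be the union of the components of $V$ which meet $K$. The set $\partial V_0=\overline{V_0}\setminus V$ is finite and invariant, so its points are eventually periodic and do not belong to $A$. Thus $A\subset V_0$, and by compactness an image of $A$ lies in $K$. Lemma~\ref{lem:rot} then gives (i) or (iii).

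Suppose that $M$ is a periodic orbit, and take $z\in M$ and an iterate $h$ of $f$ fixing $z$. A small punctured ball about $z$ consists of open arcs, the sides of $z$, each contained in $U$ or disjoint from it. Since $h(U)\subset U\not\ni z$, near $z$ the map $h$ sends each side contained in $U$ into a single such side. Passing to an iterate of $h$, we make this map of sides idempotent. Replacing $A$ and $y$ by images, we may assume that $z\in\Omega:=\omega_h(y)$. The finite set $\Omega\setminus U$ is contained in its own image, so $h$ permutes it. Consequently $z$ is the only preimage of $z$ in $\Omega$.

Put $y_n=h^n(y)\neq z$ and choose $n_k\to\infty$ with $y_{n_k}\to z$ and $d(y_{n_k},z)<d(y_{n_k-1},z)$. Then $y_{n_k-1}$ and $y_{n_k-2}$ also tend to $z$. For large $k$ the point $u=y_{n_k-1}$ therefore lies on a side which is sent into itself. The map $h$ moves $u$ towards $z$ and has no fixed point in $(z,u]$, so $h^n([z,u])\to\{z\}$. By Lemma~\ref{lem:pump} the continuum $h^{n_k-1}(A)\cup[z,u]$ is asymptotically periodic. Its trajectory is asymptotic to that of $h^{n_k-1}(A)$, so (i) holds.

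Finally, let $\omega_f(x)$ be a periodic orbit of period $t$ for some $x\in A$. Then (iii) is impossible and (ii) implies (i). Each element of the cycle $\omega_{\tilde f}(A)$ contains a fixed point of $f^t$. So $|\omega_{\tilde f}(A)|$ divides $tp$ for some $p\in\Pi(G)$, and Theorem~\ref{thm:periods} gives both estimates.
\end{proof}

\section{Bound on periods}\label{sec:periods}

Until the end of Subsection~\ref{sub:large}, $A$ is a continuum of period $p$ containing a fixed point $z$ of $f$.

\subsection{A finite model}
Triangulate $G$ so that $z$ and the vertices of $G$ are $0$-simplices and all the sets $f^i(A)$ are subcomplexes. We call $0$-simplices \emph{nodes} and closed $1$-simplices \emph{cells}. The words vertex and edge keep their earlier meaning.

For a subcomplex $B$ let $\Phi(B)$ be the smallest subcomplex containing $f(B)$. The map $\Phi$ preserves unions, nonemptiness and connectedness. It fixes $\{z\}$ and sends $f^i(A)$ to $f^{i+1}(A)$. As there are finitely many subcomplexes, some iterate $\rho=\Phi^N$ is idempotent. The subcomplexes fixed by $\rho$ will be called \emph{members}. They include $A$, $\{z\}$ and all sets $\rho(B)$. The restriction $\sigma$ of $\Phi$ to the members is a permutation with $\sigma^N=\mathrm{id}$. Orbits and periods of members refer to $\sigma$.

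Unions of members are members. So are components of members, because $\rho$ permutes them and is idempotent. If members $B,B'$ intersect, then $\rho(B\cap B')$ is nonempty and is the largest member contained in $B\cap B'$. Both $\sigma$ and $\sigma^{-1}$ preserve unions, inclusion, connectedness and disjointness. Since $\sigma$ has finite order, distinct members of one orbit are incomparable under inclusion.

A \emph{piece} is a nonempty member which is not a union of smaller members. Pieces are connected, $\sigma$ permutes them, and every member is a union of pieces. A piece $x$ is the union of the members $\rho(s)$ over its simplices $s$, so $x=\rho(s)$ for some simplex $s\subset x$. We call any such $s$ a \emph{generator} of $x$. We fix one generator $c(x)$, taking a cell whenever $x$ is nondegenerate. The following facts will be used without further comment.
\begin{itemize}
\item A member containing a generator of $x$ contains $x$. Hence a piece contained in a union of members is contained in one of them.
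\item Say that a piece \emph{leaves} $B$ if it meets $B$ and is not contained in $B$. If $\emptyset\ne B\subsetneq B'$ are members and $B'$ is connected, then every family of pieces with union $B'$ contains a piece which leaves $B$.
\end{itemize}

\subsection{Prime powers}

\begin{lemma}\label{lem:pp}
If a prime power $q^k$ divides $p$, then $q^k\le\nu(G)$.
\end{lemma}

\begin{proof}
Suppose that $q^k>\nu(G)$, so that $q^k>2$ and $q^k>2\beta(G)$. Write $N=q^aN'$ with $q\nmid N'$, and put $M=q^{k-1}N'$ and $g=\sigma^M$. The order of $g$ is a power of $q$. Call a member \emph{short} if $g$ fixes it, and \emph{long} otherwise. Thus a member is long exactly when $q^k$ divides its period.

\emph{Step 1. If $B,B'$ are short and connected, then each component of $\rho(B\cap B')$ is short.}

Put $D=B\cap B'$. The map $F=f^M$ sends each of $B,B',D$ into itself, and $g$ permutes the components of $\rho(D)$. These lie in distinct components of $D$, because $\rho$ preserves connectedness. If one of them is long, then $F$ cyclically permutes $q^j$ components of $D$ for some $j\ge1$. So a primitive $q$-th root of unity $\zeta$ is an eigenvalue of $F_*$ on $\widetilde H_0(D;\mathbb C)$. By the Mayer--Vietoris sequence this space is an equivariant quotient of $H_1(B\cup B';\mathbb C)$, which embeds in $H_1(G;\mathbb C)$. Hence $f_*$ has an eigenvalue $\lambda$ on $H_1(G;\mathbb C)$ with $\lambda^M=\zeta$. This $\lambda$ is a root of unity of order divisible by $q^k$, so its degree over $\mathbb Q$ is at least $q^k-q^{k-1}\ge q^k/2>\beta(G)$. But $f_*$ is given by an integer matrix of size $\beta(G)$, a contradiction.

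\emph{Step 2. Choice of an orbit.}

Let $J$ be minimal among the long connected members containing $z$; one such member is $A$. Let $S$ be maximal among the connected members with $z\in S\subsetneq J$. Then $S$ is short and $J=S\cup x$ for a long piece $x$ which leaves $S$. Let $\mathcal X$ be the orbit of $x$. It has at least $q^k$ elements, all nondegenerate. Call the cells $c(x')$, $x'\in\mathcal X$, \emph{marked}. Each piece in $\mathcal X$ contains exactly one marked cell.

The member $S\cup\bigcup_jg^jx$ is short and connected, so there is a minimal short connected member $H\supset x$. By Step~1, every short connected member containing $x$ contains $H$. Let $R$ be a component of $\rho(H\cap S)$ which meets $x$. It is short by Step~1, and $R\subsetneq H$. Moreover, $R$ contains no marked cell. Indeed, $\sigma^nx\subset R$ would give $\sigma^nH\subset R\subsetneq H$, which is impossible. Applying powers of $\sigma$, we get such sets $J,S,R$ for every piece in $\mathcal X$.

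\emph{Step 3. No edge contains three marked cells.}

Otherwise we may assume that $c(x)$ is the middle one of three consecutive marked cells in an edge. Remove all open marked cells from $G$, and let $W$ be the component of the remainder which contains $R$. Both $x$ and $gx$ meet $R$, so both $c(x)$ and $c(gx)$ meet $W$. Therefore $W$ is the possibly degenerate arc of the edge between these two cells. As $S\supset R$ contains neither of them, $z\in S\subset W$.

Let $\gamma$ and $\gamma'$ be the arcs which run from $z$ through $W$ and end with $c(x)$ and $c(gx)$, respectively. Since $J$ contains $c(x)$ but not $c(gx)$, it contains $\gamma$. The connected member $\rho(\gamma)\subset J$ contains $z$ and $x$ but not $gx$. It is therefore long, so $\rho(\gamma)=J$. Likewise $\rho(\gamma')=gJ$. Every $\sigma^nJ$ contains $z$ and a marked cell, so it contains $\gamma$ or $\gamma'$, and hence equals $J$ or $gJ$. Thus the long member $J$ has period $2<q^k$, a contradiction.

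\emph{Step 4. Counting.}

Suppose that $c(x)$ lies on no simple closed curve. Removing this open cell splits $G$ into two components. Let $G_x$ be the one not containing $z$. We claim that $G_x$ contains no marked cell. Write $x'\preceq x''$ if every connected member containing $z$ and $x''$ contains $x'$. This relation is transitive and $\sigma$-invariant, so it is symmetric on the finite orbit $\mathcal X$. If $c(\sigma^nx)\subset G_x$, then $\sigma^nx\subset G_x$ and $x\preceq\sigma^nx$, hence also $\sigma^nx\preceq x$. But $\sigma^nS$ joins $z$ to $\sigma^nx$, so it contains $x$, and it does not contain $\sigma^nx$. This proves the claim.

It follows that the sets $G_{x'}$, for those $x'\in\mathcal X$ for which they are defined, are pairwise disjoint. Each of them contains an endpoint of $G$, or an edge which lies on a simple closed curve and has no marked cell. By Step~3 every other edge on a simple closed curve has at most two marked cells. Hence $q^k\le|\mathcal X|\le|\End(G)|+2\kappa(G)=\nu(G)$, a contradiction.
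\end{proof}

\subsection{Large primes}\label{sub:large}
Put $T=2+3\sqrt m$, so that $T(T-2)>9m$. In this subsection we replace $\sigma$ by $\sigma^k$, where $k$ is the largest divisor of $N$ with all prime factors less than $T$. Now all prime factors of the order of $\sigma$ are at least $T$, and the period of $A$ is still divisible by each prime factor $q\ge T$ of $p$.

Call a member \emph{tame} if its period is $1$ or a prime, and \emph{wild} otherwise. A wild member has period at least $T^2>9m$. If $B$ is tame and $x$ is wild, then the powers of $\sigma$ which fix $B$ move $x$ to at least three distinct members.

\begin{lemma}\label{lem:edge}
Among the pieces of one orbit which contain a vertex of $G$, at most two have a generator in any given edge. Consequently, if the union of three wild pieces is connected, then a power of $\sigma$ moves it into an edge, away from the vertices.
\end{lemma}

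\begin{proof}
A piece which contains a vertex and has a generator in an edge $E$ contains a possibly degenerate arc running along $E$ from one of its ends and finishing with that generator. Two such arcs from the same end are nested, which makes the two pieces comparable and hence equal. So at most $2m$ pieces of an orbit contain a vertex. For a wild piece $x$, the proportion of $n$ for which $\sigma^nx$ contains a vertex is thus below $1/3$.
\end{proof}

\begin{lemma}\label{lem:triod}
No three pairwise incomparable wild pieces leave the same connected union of wild pieces.
\end{lemma}

\begin{proof}
Take a counterexample $x_1,x_2,x_3$ and $C=w_1\cup\dots\cup w_l$, with wild pieces $w_i$ and $l$ minimal. Suppose that some $w_i$ meets two of the pieces, say $x_1$ and $x_2$. By Lemma~\ref{lem:edge} we may assume that $x_1\cup w_i\cup x_2$ is an arc without vertices. Then $w_i$ lies between the cells $c(x_1)$ and $c(x_2)$. The connected subcomplex $C\cup x_3$ contains neither cell, so it lies between them too. This gives $x_3\subset x_1\cup w_i\cup x_2$, which is impossible.

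So each $w_i$ meets at most one $x_j$, and $l\geq3$. Choose $w_i$ so that the union $C'$ of the others is connected. By minimality $w_i$ leaves $C'$. If $w_i$ meets no $x_j$, then $C'$ is a smaller counterexample. If it meets one of them, say $x_1$, then $C'$ with $w_i,x_2,x_3$ is a smaller counterexample.
\end{proof}

For a piece $y$ let $y^-$ be the union of the pieces properly contained in $y$.

\begin{lemma}\label{lem:contact}
Let $x,y$ be incomparable pieces, with $y$ tame. Then every component $C$ of $y^-$ which meets $x$ is tame.
\end{lemma}

\begin{proof}
This is clear if every power of $\sigma$ fixing $y$ fixes $C$. So assume that these powers move $C$ to at least three components of $y^-$. Let $y^*$ be the subcomplex formed by the simplices of $y$ which are not generators of $y$. Then $y^-\subset y^*$ and $\rho(y^*)=y^-$, so distinct components of $y^-$ lie in distinct components of $y^*$. Let $W$ be the component of $y^*$ containing $C$. Since $x\cap y\subset y^*$ and $x$ leaves $y$, the set $W$ contains a point of $\partial y$. Hence $y$ has at least three boundary points, so it contains a vertex. Also, $W\ne y$ meets a cell which generates $y$.

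The same holds for each pair $(\sigma^ny,\sigma^nC)$. Assign to each pair an edge containing such a cell. By Lemma~\ref{lem:edge}, the pairs assigned to an edge $E$ have at most two distinct first entries. For a given first entry the sets $W$ are pairwise disjoint. Each of them contains a vertex of $E$, or one of the at most two boundary points of that entry in the open edge. So there are at most $8m<T^2$ pairs, and $C$ is tame.
\end{proof}

\begin{lemma}\label{lem:tame}
\leavevmode
\begin{enumerate}[(a)]
\item No wild piece leaves a tame piece.
\item If two tame pieces meet, their intersection contains a nonempty connected tame member.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let a wild $x$ leave a tame $y$, with $y$ minimal among all such pairs. If $y\subset x$, then three pieces in the orbit of $x$ contain $y$. By Lemma~\ref{lem:edge} we may assume that they are subarcs of one arc. They have a common point, so one lies in the union of the other two, which is impossible.

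Thus $x$ and $y$ are incomparable, and $x$ meets a component $C$ of $y^-$ because $\emptyset\neq\rho(x\cap y)\subset y^-$. Suppose that the union $C'$ of the tame pieces in $C$ is nonempty. Since $C\cup x$ is connected, either $x$ or a piece in $C$ leaves $C'$. This piece is wild and leaves a tame piece smaller than $y$, contrary to the choice of $y$. So $C$ is a union of wild pieces. It is tame by Lemma~\ref{lem:contact}, so three pieces in the orbit of $x$ leave it. This contradicts Lemma~\ref{lem:triod}.

(b) Let $x,y$ be tame pieces which meet, and let $u$ be a piece in $x\cap y$. We may assume that all pieces in $x\cap y$ are wild. Let $Z$ be the component containing $u$ of the union of all wild pieces. By (a), every tame piece which meets $Z$ contains $Z$. Choose minimal tame pieces $x'\subset x$ and $y'\subset y$ containing $Z$. They are incomparable, since $x\cap y$ contains no tame piece. A piece leaving $Z$ is tame and contains $Z$, so it is not properly contained in $y'$. Hence $Z$ is a component of $(y')^-$, and it is tame by Lemma~\ref{lem:contact}.
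\end{proof}

\begin{lemma}\label{lem:sum}
The sum of $q-2$ over the prime factors $q\ge T$ of $p$ is at most $e(G)-2$.
\end{lemma}

\begin{proof}
Let $A^\circ\ni z$ be the largest member contained in $A$ and fixed by $\sigma$. A \emph{cover} of a component $R$ of $A^\circ$ is a minimal connected member properly containing $R$. Let $b(R)$ be the number of covers. We first show that
\begin{equation}\label{eq:covers}
\sum_R\max\{b(R)-2,0\}\le e(G)-2.
\end{equation}
Let $\hat R$ be the component containing $R$ of the union of all simplices $s$ with $\rho(s)\subset R$. The sets $\hat R$ are pairwise disjoint, because $\rho(\hat R)=R$. A cover $R'$ is not contained in $\hat R$, so it has a cell $s\not\subset\hat R$ which meets $\hat R$. Then $R'=R\cup\rho(s)$ by minimality. Thus at least $b(R)$ cells outside $\hat R$ meet $\hat R$. If $\hat R$ has $j$ nodes, it has at least $j-1$ cells, so the valences in $G$ of its nodes add up to at least $2j-2+b(R)$. Now~\eqref{eq:covers} follows from~\eqref{eq:e}.

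For a prime $q$, call a piece of period $q$ a \emph{$q$-piece} if it is contained in $A$ but not in $A^\circ$. Suppose that a $q$-piece $x$ meets a component $R$ of $A^\circ$, and take a cover $R'\subset R\cup x$. The period of $R'$ is divisible by $q$. Otherwise its orbit would equal its orbit under $\sigma^q$, which lies in $A^\circ\cup x\subset A$, and we would have $R'\subset A^\circ$. It follows that $R$ cannot have a prime period $s\ne q$. Indeed, each of its $s$ images would then have at least $q$ covers, and $s(q-2)\geq T(T-2)>e(G)$ would contradict~\eqref{eq:covers}. So a tame component which meets a $q$-piece has period $1$ or $q$.

Fix a prime factor $q\ge T$ of $p$. We claim that some $q$-piece meets a component of $A^\circ$ of period $1$. Since $\{z\}$ is a tame piece, Lemma~\ref{lem:tame}(a) shows that $A$ is a union of tame pieces. As $q$ divides the period of $A$, one of them is a $q$-piece. Take tame pieces $\{z\}=y_0,y_1,\dots,y_l$ in $A$ such that consecutive ones meet and $y_l$ is the only $q$-piece among them. If all the others lie in $A^\circ$, then the component containing $z$ is as claimed.

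Otherwise let $i<l$ be the last index with $y_i\not\subset A^\circ$. Then $y_i$ is a $q'$-piece for a prime $q'\ne q$. We find a tame component $R$ meeting both $y_i$ and $y_l$. If $i<l-1$, take the component containing $y_{i+1},\dots,y_{l-1}$. Its period divides that of $y_{i+1}$. If $i=l-1$, Lemma~\ref{lem:tame}(b) gives a connected tame member $Z\subset y_i\cap y_l$. Its period is coprime to $q$ or to $q'$, so its whole orbit lies in $y_l$ or in $y_i$. Thus $Z\subset A^\circ$, and we take the component containing $Z$. In both cases the period of $R$ belongs to $\{1,q\}\cap\{1,q'\}$, which proves the claim.

We have assigned to each $q$ a component $R$ with an orbit of covers whose size is divisible by $q$. A positive integer is at least the sum of its distinct prime factors. Hence $b(R)$ is at least the sum of the primes assigned to $R$, and~\eqref{eq:covers} finishes the proof.
\end{proof}

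\subsection{Realization and consequences}

\begin{proof}[Proof of Theorem~\ref{thm:periods}]
Part (a) is Lemma~\ref{lem:pp}. Put $e=e(G)$.

(c) Removing a small open arc from each of $\beta(G)$ suitable edges leaves a tree with $e$ endpoints. Write it as $Z\cup I_1\cup\dots\cup I_e$, where $Z$ is a subtree and the $I_i$ are pairwise disjoint terminal arcs without branching points. Identify $I_i$ with $[0,1]$ so that $I_i\cap Z=\{0\}$, and fix $z\in Z$. For $u\in[0,1]^e$ let $B(u)$ be the union of $Z$ and the subarcs $[0,u_i]\subset I_i$.

Let $g\colon V\to V$ be as in the definition of $Q(e)$. We may assume that $V\subset(0,1]^e$. For each $i$, let $t_1<t_2<\cdots$ be the values of the $i$-th coordinate on $V$, and put $t_0=0$. Let $f$ map $[t_{j-1},t_j]\subset I_i$ onto
\[
B\bigl(\min\{g(w)\colon w\in V,\ w_i\ge t_j\}\bigr),
\]
where the minimum is coordinatewise, sending both ends to $z$. Let $f$ send the rest of $G$ to $z$. For $v\in V$ we get $f(B(v))=B(u)$, where
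\[
u=\bigvee_i\min\{g(w)\colon w\in V,\ w_i\ge v_i\}\le g(v).
\]
Suppose that $u_k<g(v)_k$. For each $i$ choose $w^i\in V$ with $w^i_i\ge v_i$ and $g(w^i)_k<g(v)_k$. Then $w=\bigvee_iw^i$ satisfies $w\ge v$ and $g(w)_k<g(v)_k$, although $g$ is monotone. Hence $f(B(v))=B(g(v))$, and $Q(e)\subset\Pi(G)$.

Conversely, let $G$ be a tree and let a periodic continuum $A$ contain a fixed point $z$. Assign to each continuum $B\ni z$ the vector of lengths of the arcs $B\cap[z,a]$, $a\in\End(G)$. This assignment is injective and turns unions into maxima. Applying it to the unions of the sets $f^i(A)$, we see that the period of $A$ belongs to $Q(e)$.

(b) By Landau's theorem~\cite{Lan}, the largest order of a permutation of $n$ letters is $\exp((1+o(1))\sqrt{n\log n})$. Permuting the coordinates of $\{0,1\}^e$ shows that $Q(e)$ contains the order of every permutation of $e$ letters. With (c) this gives the lower bound.

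Let $p\in\Pi(G)$ and write $p=p_1p_2$, where $p_1$ collects the prime factors less than $T$. By~\eqref{eq:e}, $T$ is of order $\sqrt e$. There are $O(T/\log T)$ primes less than $T$, so Lemma~\ref{lem:pp} gives $\log p_1=O(\sqrt e)$. The same lemma shows that $p_2$ is squarefree. By Lemma~\ref{lem:sum} its prime factors add up to at most $eT/(T-2)=e+O(\sqrt e)$. So $p_2$ is the order of a permutation of $e+O(\sqrt e)$ letters, and Landau's theorem gives the upper bound.
\end{proof}

\begin{example}\label{ex:27}
There is a graph with $e(G)=21$ and $27\in\Pi(G)$. Take nine disjoint triods with centers $v_j$, $j\in\mathbb Z_9$, and legs $x_n=[v_{n\bmod 9},a_n]$, $n\in\mathbb Z_{27}$, and one more point $z$. For $i=0,1,2$ add six new arcs, joining the pairs
\begin{gather*}
(a_i,z),\quad(a_{i+9},a_{i+3}),\quad(a_{i+12},a_{i+6}),\\
(a_{i+18},v_{i+1}),\quad(a_{i+21},v_{i+4}),\quad(a_{i+24},v_{i+7}).
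\end{gather*}
These arcs and the triods centered at $v_i,v_{i+3},v_{i+6}$ form a tree $Y_i$. The graph $G=Y_0\cup Y_1\cup Y_2$ has nine branching points of valence $4$ and one of valence $3$, so $e(G)=21$. Let $f$ fix $z$ and map $x_n$ homeomorphically onto $x_{n+1}$, with $f(a_n)=a_{n+1}$. The ends of the new arcs of $Y_i$ are mapped into $Y_{i+1}$ (indices mod $3$), so we can extend $f$ to map each of these arcs onto $Y_{i+1}$. The continuum $A=Y_0\cup x_1$ contains $z$ and satisfies $f^n(A)=Y_n\cup x_{n+1}$. Its period is $27$, which does not divide $\lcm\{1,\dots,21\}$.
\end{example}

From now on let $L=\lcm\{1,\dots,2m\}$. Part (b) below is a version for graphs of~\cite[Corollary~4.3]{JO2}.

\begin{corollary}\label{cor:nested}
Let $P$ and $P'$ be periodic continua of periods $p$ and $p'$.
\begin{enumerate}[(a)]
\item If $B$ is a continuum such that $f^t(B)\subset B\subset f^{nt}(P)$ for all $n\ge0$, then $p$ divides $tL$. In particular, if $P'\subset P$ then $p$ divides $p'L$.
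\item If $P\cap P'\ne\emptyset$ and $p>L^3p'$, then $P\subset P'$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) We may assume $B\ne G$. Collapse $B$ to a point and apply Theorem~\ref{thm:periods}(a) to the map induced by $f^t$. Distinct continua containing $B$ remain distinct in the quotient.

(b) Suppose that $U=P\setminus P'$ is nonempty. By (a), applied to $P\cup P'$, the map $F=f^{p'L}$ fixes both $P\cup P'$ and $P'$. Hence $U\subset F(U)$, and $U$ lies in the closed $F$-invariant set $D=\bigcap_nF^n(P)$. Each component of $U$ contains an open arc issuing from $P'$, and there are at most $2m$ directions in which to leave $P'$. So at most $2m$ components of $D$ meet $U$. Each of them contains the image of one of them, so $F$ permutes them, and $F^L$ maps each into itself. By (a), $p$ divides $p'L^3$, a contradiction.
\end{proof}

\section{Center}\label{sec:center}

Let $\mathcal S$ be the family of nondegenerate components of the sets $\bigcap_kK_k$, where $(K_k)$ is a generating sequence. Let $\mathcal A$ be the family of sets $\overline{\phi^{-1}(I)}$, where $\phi$ is a projection of a component of a rotation cycle and $I$ is any nonempty connected subset of $\mathbb S^1$. For trees $\mathcal A$ is empty, and the next result is then~\cite[Theorem~5.2]{JO2}. The use of nested periodic continua follows that paper.

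\begin{theorem}\label{thm:center}
For every continuous selfmap $f$ of a graph,
\[
\C(\tilde f)=\{\{x\}\colon x\in\C(f)\}\cup\Per(\tilde f)\cup\mathcal S\cup\mathcal A.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:rot} (compare~\cite{JO1}), $\Rec(\tilde f)$ consists of the singletons of recurrent points, the periodic continua, and the union $\mathcal M$ of all the sets $\mathcal M_\ell(\phi)$. Each of these continua contains a recurrent point of $f$. For $\mathcal M$ this holds because a minimal set in a rotation cycle meets every fiber. So the singletons in $\C(\tilde f)$ are exactly those listed.

Any sequence of half-open arcs of $\mathbb S^1$ has a subsequence of one type with monotone endpoints. This subsequence converges pointwise to a connected or empty set. Every nonempty connected subset of $\mathbb S^1$ is such a limit of half-open arcs of length less than one. By Lemma~\ref{lem:pointwise}, $\mathcal A\subset\overline{\mathcal M}$, and for a fixed $\phi$ every nondegenerate limit of elements of $\bigcup_\ell\mathcal M_\ell(\phi)$ is in $\mathcal A$. Now let any $B_k\in\mathcal M$ converge to a nondegenerate continuum. Passing to a subsequence, we may assume that they have a common point, so they all meet one rotation cycle $K$. No image of $B_k$ contains a periodic point. The argument with $V_0$ in the proof of Theorem~\ref{thm:main} shows that an image of $B_k$ lies in $K$, and then $B_k\subset K$ by recurrence. So all $B_k$ lie in one component of $K$, and by Lemma~\ref{lem:rot} they belong to $\bigcup_\ell\mathcal M_\ell(\phi)$ for one projection $\phi$. Their limit is therefore in $\mathcal A$.

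An element of $\mathcal S$ is a decreasing intersection of components of the cycles $K_k$, so it lies in $\overline{\Per(\tilde f)}$. It remains to consider a nondegenerate, nonperiodic limit $A$ of periodic continua $A_k$. Their periods $p_k$ tend to infinity. Passing to a subsequence, we may assume that all $A_k$ have a common point and that $p_{k+1}>L^3p_k$. By Corollary~\ref{cor:nested}(b), each image of $A_{k+1}$ is contained in $A_k$ or disjoint from it, and $A_{k+1}\subset A_k$. The sets $K_k=\bigcup_nf^n(A_k)$ form a decreasing sequence of cycles of graphs. If $C_k$ is the component of $K_k$ containing $A_k$, we obtain
\[
C_{k+1}\subset A_k\subset C_k.
\]
By Corollary~\ref{cor:nested}(a), the period of $C_{k+1}$ is at least $p_k/L$. So $(K_k)$ is a generating sequence and $A=\bigcap_kC_k\in\mathcal S$.
\end{proof}

\section{Almost equicontinuity}\label{sec:equi}

As in the proof for trees in~\cite{JO2}, we squeeze continua between the elements of a monotone family. A continuum close to a simple closed curve need not contain it, so the family has to consist of trees.

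\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Let $\mathcal U\subset\C(G)$ be open and nonempty. Thicken an element of $\mathcal U$ slightly, so that no vertex is on its boundary. Then cut its simple closed curves by removing small open arcs, and remove small neighborhoods of the endpoints of $G$. We get a nondegenerate tree $A\in\mathcal U$ such that $\partial A=\End(A)$ contains no vertex of $G$. For small $\delta>0$ the sets
\[
B_t=\{x\in G\colon d(x,A)\le t\},\qquad 0<t<\delta,
\]
are trees in $\mathcal U$, obtained by prolonging the ends of $A$ along pairwise disjoint arcs without vertices.

Let $s<t<u$. A continuum $D$ close enough to $B_t$ lies in the tree $B_u$ and meets every component of $B_u\setminus B_s$. Hence $B_s\subset D\subset B_u$, and $d_H(f^n(D),f^n(B_t))\le d_H(f^n(B_s),f^n(B_u))$ for all $n$. Finitely many iterates are controlled by continuity. So $B_t$ is a point of equicontinuity provided that
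\begin{equation}\label{eq:squeeze}
\inf_{s<t<u}\ \limsup_{n\to\infty}d_H(f^n(B_s),f^n(B_u))=0.
\end{equation}
We find such a $t$ in each of the cases allowed by Theorem~\ref{thm:main}.

If some $B_u$ is wandering, then every $t<u$ satisfies~\eqref{eq:squeeze}.

Suppose next that some $f^k(B_u)$ lies in a component $C$ of a rotation cycle, with projection $\phi$. If $\phi$ is injective, the iterates of $f$ are equicontinuous on $B_u$, and again every $t<u$ works. Otherwise some fiber $\phi^{-1}(a)$ is nondegenerate, and then so are the fibers over the dense set of points $a-n\alpha$. A nondegenerate subcontinuum of $C$ either lies in one fiber, or contains all but finitely many of the fibers over an arc. In both cases it meets the interior of a fiber. Consequently every arc in $B_u$ has a subarc on which $\psi=\phi\circ f^k$ is constant. Applying this to the prolonged ends one after another, we find $s<s'<u$ with $\psi(B_s)=\psi(B_{s'})$. By~\eqref{eq:rot} the trajectories of $B_s$ and $B_{s'}$ are asymptotic, so every $t\in(s,s')$ satisfies~\eqref{eq:squeeze}.

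In the remaining case all $B_t$ are asymptotically periodic. Fix $t_0$, and choose $p$ so that $f^{np}(B_{t_0})$ converges to a continuum $P$. For $t>t_0$, every limit point of $(f^{np}(B_t))_n$ is a periodic continuum containing $P$. By Corollary~\ref{cor:nested}(a), the limit $P_t=\lim_nf^{npL}(B_t)$ exists. It increases with $t$. For $x$ in a countable dense subset of $G$, the monotone functions $t\mapsto d(x,P_t)$ have a common point of continuity. At such a point $t\mapsto P_t$ is continuous, and~\eqref{eq:squeeze} follows from the continuity of $\tilde f,\dots,\tilde f^{pL}$.
\end{proof}

\section{Peano continua}\label{sec:peano}

Shifting a null sequence of arcs is the mechanism behind known examples on particular dendrites (see~\cite{AN,AIM}). We check that it is available in every Peano continuum other than a graph.

\begin{proof}[Proof of Theorem~\ref{thm:peano}]
We first find an arc or a point $Z\subset X$ and arcs $T_n$ converging to a point $b\in Z$, such that each $T_n$ meets $Z$ exactly in one of its own endpoints $b_n$ and the sets $T_n\setminus Z$ are pairwise disjoint. Recall that connected open subsets of $X$ are arcwise connected~\cite{Nad}.

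Suppose that some arc $Z$ has infinite boundary in $X$. Choose pairwise disjoint connected open sets which meet $\partial Z$ and converge to a point. In each of them follow an arc from a point outside $Z$ until it first meets $Z$. These arcs are as required.

Suppose now that all arcs have finite boundary. Then two arcs with a common endpoint $b$ either coincide near $b$, or have initial parts meeting only at $b$. If some point $b$ has infinitely many distinct germs of arcs, take $Z=\{b\}$ and sufficiently short representatives of these germs. Otherwise, for each $b$, short representatives of all germs at $b$ form a finite star $S$ with finite boundary. Let $W$ be a connected open neighborhood of $b$ with $W\cap\partial S\subset\{b\}$. An arc in $W$ from a point outside $S$ to $b$ would give a new germ, so $W\subset S$. Thus every point has a neighborhood which is a finite star, and by compactness $X$ is a graph, contrary to the assumption.

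Index the arcs by $\mathbb Z$. The set $D=Z\cup\bigcup_nT_n$ is a dendrite, hence an absolute retract. Define $g\colon D\to D$ as the identity on $Z$, and let it map $T_n$ onto $[b_n,b_{n+1}]\cup T_{n+1}$, fixing $b_n$. It is continuous, since both $T_n$ and $g(T_n)$ converge to $b$ as $|n|\to\infty$. Let $f$ be a retraction $X\to D$ followed by $g$. The map $E\mapsto Z\cup\bigcup_{n\in E}T_n$, defined for $E\subset\mathbb Z$, embeds $\{0,1\}^{\mathbb Z}$ in $\C(X)$ and conjugates the shift to $\tilde f$. The image of a point with dense forward orbit is the required continuum $A$.
\end{proof}

\end{document}
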